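\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\NSP}{NSP}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}}

\title{An Elementary Proof of the Bodirsky--Kn\"auer Criterion for \texorpdfstring{$k$}{k}-Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Bodirsky and Kn\"auer: if a finite symmetric relation algebra with a normal representation has all $1$-cycles and admits a Siggers behavior, then $(4,6)$-consistency solves its network satisfaction problem. The original proof passes through an auxiliary binary structure, and relies on a theorem of Kazda and on the bounded width theorem for finite templates. The only result that our proof quotes is Post's description of the idempotent clones on two elements. The key observation is that the identity atom is a neutral element for a binary polymorphism of the atom structure.
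\end{abstract}

\section{Introduction}

Qualitative information about time or space is often recorded as a network whose pairs of nodes carry labels from a finite relation algebra $\bA$. The \emph{network satisfaction problem} $\NSP(\bA)$ asks whether such a network can be realised in a representation of $\bA$. If $\bA$ has a \emph{normal representation} in the sense of Hirsch~\cite{Hirsch}, the task is purely combinatorial: one has to select an atom below each label so that no triangle is forbidden.

The standard polynomial-time approach is to enforce \emph{local consistency}. This never rejects a satisfiable network, and one would like to know when it rejects all the others. For constraint satisfaction problems with a finite template, the answer is the bounded width theorem of Barto and Kozik~\cite{BartoKozik}. For relation algebras, Bodirsky and Kn\"auer~\cite{BK} showed that the question is undecidable. Their main result is a sufficient condition: $(4,6)$-consistency solves $\NSP(\bA)$ whenever $\bA$ is symmetric, has a normal representation, has all $1$-cycles, and admits a Siggers behavior. From this they obtain a dichotomy between local consistency and NP-completeness for symmetric algebras with a flexible atom.

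Their proof studies the \emph{atom structure} of $\bA$, a finite conservative structure with one ternary relation. They replace it by a binary structure, apply a theorem of Kazda~\cite{Kazda} to that structure, and carry a ternary polymorphism back by a series of case distinctions. The conclusion then comes from a theorem of Mottet, Nagy, Pinsker, and Wrona~\cite{MNPW}, which rests on the bounded width theorem and on Barto's strengthening of it~\cite{Barto}. The recent preprint~\cite{Trichotomy} has a wider scope: it gives a complexity trichotomy for finite symmetric relation algebras with a normal representation, and treats solvability by path consistency. We use nothing from that preprint. Since we have seen only excerpts of it, our comparisons are with~\cite{BK}.

We prove the theorem of Bodirsky and Kn\"auer in full (Theorem~\ref{thm:main}), without the binary structure and without any of the theorems just mentioned. We start from a binary polymorphism for which the identity atom is neutral. It lets us multiply two sides of an allowed triangle by an arbitrary atom while keeping the third side fixed. This gives a polymorphism that is a majority operation on every pair of atoms without a semilattice operation (Corollary~\ref{cor:majority}). The argument up to this point takes about a page, and replaces Sections~4.1--4.3 of~\cite{BK} together with Kazda's theorem. The same multiplication also lets us remove all semilattice pairs from a consistent network, and this replaces the bounded width theory.

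Several of the ideas are borrowed. Merging operations that are good on different pairs is due to Bulatov~\cite[Proposition~3.1]{BulatovConservative}, as is the passage to terminal strong components~\cite{BulatovSemilattices}. The minimal choice in Lemma~\ref{lem:local} adapts the argument by which Kazda proves his theorem; our point is that it works directly for the ternary relation. Calculations like those in Lemma~\ref{lem:product} occur in~\cite[Section~4.1]{BK}, and Lemma~\ref{lem:translations} is related to the comparison of binary polymorphisms in~\cite[Section~4.2]{BK}. Lemma~\ref{lem:break} was suggested by Ghouila-Houri's removal of cycles from orientations of graphs~\cite{GH}. The last step is the classical argument for majority operations~\cite{BakerPixley,FederVardi,JCC}, with pairs of nodes as variables as in~\cite{MNPW}.

\section{Preliminaries}

\subsection{Relation Algebras and Normal Representations}

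We refer to~\cite{Maddux} for relation algebras. Let $\bA$ be a finite relation algebra with domain $A$ and set of atoms $A_0$. A \emph{representation} $\fB$ interprets the elements of $A$ injectively as binary relations on a set $B$, so that the Boolean operations, the identity $\id$, converse, and composition $\circ$ have their set-theoretic meaning; complements are taken in $1^{\fB}$. The algebra is \emph{symmetric} if each element is its own converse. The set of \emph{allowed triples} is
\[
R:=\{(a,b,c)\in A_0^3\mid c\leq a\circ b\}.
\]

A \emph{network} $(V;f)$ consists of a finite set $V$ of nodes and a map $f\colon V^2\to A$. It is \emph{satisfiable in $\fB$} if some $\alpha\colon V\to B$ has $(\alpha(x),\alpha(y))\in f(x,y)^{\fB}$ for all $x,y\in V$. The problem $\NSP(\bA)$ is to decide whether a given network is satisfiable in some representation. A network is \emph{atomic} if its labels are atoms. It is \emph{closed} if, for all nodes $x,y,z$, we have $f(x,x)\leq\id$, the label $f(y,x)$ is the converse of $f(x,y)$, and $f(x,z)\leq f(x,y)\circ f(y,z)$.

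\begin{definition}[\cite{Hirsch}]
A representation $\fB$ is \emph{normal} if it is
\begin{itemize}
\item \emph{square}: $1^{\fB}=B^2$;
\item \emph{fully universal}: all atomic closed networks are satisfiable in $\fB$; and
\item \emph{homogeneous}: all isomorphisms between finite substructures extend to automorphisms.
\end{itemize}
\end{definition}

From now on $\bA$ is finite and symmetric, and $\fB$ is a normal representation of $\bA$. We assume $0\neq1$; otherwise there are no atoms, and the empty network is the only one that is satisfiable and the only one that the procedure below accepts.

The element $\id$ is an atom. Indeed, let $a,b\leq\id$ be atoms, and take $(x,x)\in a^{\fB}$ and $(y,y)\in b^{\fB}$. The symmetric relation $(a\circ 1)^{\fB}$ contains $(x,y)$ and hence $(y,x)$. So $(y,y)\in a^{\fB}$, and $a=b$. We write $e$ for this atom. A triple is allowed if and only if it labels the sides of a possibly degenerate triangle in $\fB$. Therefore $R$ is invariant under all permutations of its coordinates, and $(e,a,b)\in R$ if and only if $a=b$.

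\subsection{Polymorphisms of the Atom Structure}

An operation on $A_0$ is \emph{conservative} if it always returns one of its arguments. By a \emph{polymorphism} we mean a conservative operation on $A_0$ that preserves $R$ when applied to triples coordinatewise. These are exactly the polymorphisms of the atom structure of~\cite{BK}. They include the projections and are closed under composition.

A \emph{pair} is a two-element subset of $A_0$. On a pair, a conservative binary operation is either a projection or commutative, and in the second case it is a semilattice operation. A \emph{semilattice pair} is a pair on which some binary polymorphism is commutative. A ternary operation is a \emph{majority operation} if it maps $(x,y,y)$, $(y,x,y)$, and $(y,y,x)$ to $y$, and a \emph{minority operation} if it maps them to $x$. On $\{0,1\}$ the minority operation is $x+y+z$ modulo~$2$.

\begin{theorem}[Post~\cite{Post}]\label{thm:post}
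A conservative operation on a two-element set that is not a projection generates, together with the projections and by composition, a semilattice operation, the majority operation, or the minority operation.
\end{theorem}

\subsection{Local Consistency}

Let $(V;f)$ be a network. A \emph{local solution} on $W\subseteq V$ is an atomic closed network $(W;p)$ with $p(x,y)\leq f(x,y)$ for all $x,y\in W$. As $\fB$ is normal, the local solutions on $W$ correspond to the orbits of satisfying assignments $W\to B$ under the automorphism group of $\fB$. The network is satisfiable if and only if it has a local solution on $V$. A polymorphism, applied pointwise to local solutions on $W$, yields a local solution on $W$.

The \emph{$(4,6)$-consistency procedure} (see~\cite{BodirskyDalmau,BK}) starts with all local solutions on at most six nodes. It deletes a local solution on at most four nodes if it has no remaining extension to some superset with at most six nodes, and it deletes a local solution if one of its restrictions has been deleted. When nothing changes any more, it accepts if every set of at most six nodes still has a local solution. Hence it accepts if and only if the network has a consistent family in the following sense.

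\begin{definition}
A \emph{consistent family} $H$ assigns to each $W\subseteq V$ with $|W|\leq6$ a non-empty set $H_W$ of local solutions on $W$, such that restriction maps $H_W$ onto $H_X$ whenever $X\subseteq W$ and $|X|\leq4$.
\end{definition}

The restrictions of a local solution on $V$ form a consistent family, so every satisfiable network is accepted. The procedure \emph{solves} $\NSP(\bA)$ if the converse holds as well.

\section{Tractability via \texorpdfstring{$(4,6)$}{(4,6)}-Consistency}

In this section we state and prove the criterion.

\begin{definition}[\cite{BK}]
The algebra $\bA$ \emph{has all $1$-cycles} if $(a,a,a)\in R$ for all $a\in A_0$. It \emph{admits a Siggers behavior} if some polymorphism $\sigma\colon A_0^6\to A_0$ satisfies
\[
\sigma(x,x,y,y,z,z)=\sigma(y,z,x,z,x,y)\qquad\text{for all }x,y,z\in A_0.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~4.4]{BK}}]\label{thm:main}
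If a finite symmetric relation algebra $\bA$ with a normal representation has all $1$-cycles and admits a Siggers behavior, then the $(4,6)$-consistency procedure solves $\NSP(\bA)$.
\end{theorem}

We assume these hypotheses for the rest of the section. Section~\ref{sec:product} introduces a product of atoms. Section~\ref{sec:majority} uses it to handle the pairs without a semilattice operation, and Section~\ref{sec:cycles} uses it to handle the semilattice pairs. The two parts are combined in Section~\ref{sec:proof}.

\subsection{A Product with a Neutral Element}\label{sec:product}

The two sides of the identity for $\sigma$ have different variables in every position, so $\sigma$ is not a projection on any pair. By Theorem~\ref{thm:post}, on each pair some polymorphism is a semilattice, majority, or minority operation. This is our only use of $\sigma$.

\begin{lemma}\label{lem:product}
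There is a binary polymorphism, written $(x,y)\mapsto xy$, that is commutative on every semilattice pair and is the first projection on every other pair. For all $x,y,z,u\in A_0$ it satisfies the following.
\begin{enumerate}
\item If $xy=y$, then $yx=y$.
\item $ex=xe=x$.
\item $(x,xy,y)\in R$.
\item If $(x,y,z)\in R$, then $(ux,uy,z)\in R$ and $(xu,yu,z)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For binary polymorphisms $g$ and $g'$, the polymorphism $g'(g(x,y),g(y,x))$ is commutative on every pair on which $g$ or $g'$ is. Hence a single $g$ is commutative on all semilattice pairs. Put $xy:=g(g(x,y),x)$. This agrees with $g$ on the semilattice pairs and is the first projection on the others, which also gives item~1.

For item~2 let $x\neq e$, and consider the allowed triples $r=(e,x,x)$ and $r'=(x,e,x)$. The forbidden triple $(e,e,x)$ is the majority of $r,r',(e,e,e)$, and it is the minority of $r,r',(x,x,x)$. As all $1$-cycles are allowed, $\{e,x\}$ must be a semilattice pair. Moreover, $ex=xe=e$ would give $rr'=(e,e,x)$. So $ex=xe=x$.

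Item~3 follows from $(x,x,e)(e,y,y)=(x,xy,y)$. For item~4, multiply $(x,y,z)$ by $(u,u,e)$ on either side.
\end{proof}

We fix this operation and call it the \emph{product}.

\subsection{Majority Operations}\label{sec:majority}

\begin{lemma}\label{lem:local}
If a pair $P$ is not a semilattice pair, then some polymorphism is a majority operation on $P$.
\end{lemma}

\begin{proof}
We may assume that some polymorphism $h$ is the minority operation on $P$. Let $G$ be the set of binary polymorphisms that are the first projection on $P$. It contains the product and the maps $(x,y)\mapsto h(y,x,y)$ and $(x,y)\mapsto h(y,y,x)$.

Choose ternary polymorphisms $p_1,p_2,p_3$ such that $p_i$ is the $i$-th projection on $P$ and, subject to this, the sets
\[
S(\bar x):=\{p_1(\bar x),p_2(\bar x),p_3(\bar x)\},\qquad \bar x\in A_0^3,
\]
have the smallest possible total size. The projections show that such a choice exists. If we replace some of the $p_i$ by polymorphisms applied to $p_1,p_2,p_3$, then no set $S(\bar x)$ gains an element, by conservativity. So if the replacement changes nothing on $P$, no set $S(\bar x)$ can lose an element.

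\claim{1} $g(a,a')=a$ for all $g\in G$ and $a,a'\in S(\bar x)$.

Otherwise $g(a,a')=a'\neq a$, where $a'=p_j(\bar x)$ for some $j$. Replace each $p_i$ with $p_i(\bar x)=a$ by $g(p_i,p_j)$. This changes nothing on $P$ and removes $a$ from $S(\bar x)$.

\claim{2} $|S(\bar x)|\leq2$.

Suppose that $|S(\bar x)|=3$, and put $q:=h(p_1,p_2,p_3)$. Write $\{1,2,3\}=\{i,j,k\}$ with $q(\bar x)=p_i(\bar x)$, and replace $p_k$ by $h(q,p_i,p_j)$. This changes nothing on $P$, where $h$ is addition modulo~$2$, and it removes $p_k(\bar x)$ from $S(\bar x)$.

\medskip
By Claim~2 we can define $m(\bar x)$ as the value that occurs at least twice among $p_1(\bar x)$, $p_2(\bar x)$, $p_3(\bar x)$. Then $m$ is conservative and is the majority operation on $P$. To see that it preserves $R$, let $\bar x,\bar y,\bar z\in A_0^3$ satisfy $(x_l,y_l,z_l)\in R$ for $l=1,2,3$, and put $(a,b,c):=(m(\bar x),m(\bar y),m(\bar z))$. Some $i$ satisfies both $p_i(\bar y)=b$ and $p_i(\bar z)=c$. For $a':=p_i(\bar x)$ we obtain, using Claim~1,
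\[
(a',b,c)\in R\qquad\text{and}\qquad g(a,a')=a\ \text{ for all }g\in G.
\]
The analogous statements hold for the other two coordinates, so the roles of $a,b,c$ are symmetric.

If $ab=b$, then $(a,b,c)=(a,a,e)(a',b,c)\in R$. By symmetry we may thus assume that the product is the first projection on $\{a,b,c\}$. Lemma~\ref{lem:product}(3) then shows that $(u,u,v)\in R$ for all $u,v\in\{a,b,c\}$.

If $g(a,b)=b$ for some $g\in G$, then $(a,b,c)=g((a,a,c),(a',b,c))\in R$. By symmetry we may thus assume that every $g\in G$ is the first projection on $\{a,b,c\}$. But then $h(a,b,a)=b$ and $h(a,a,c)=c$, and therefore
\[
(a,b,c)=h\big((a,a,a),(a,b,a),(a,a,c)\big)\in R.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:majority}
There is a polymorphism $m$ that is a majority operation on every pair that is not a semilattice pair.
\end{corollary}

\begin{proof}
Let $m$ be a ternary polymorphism that is a majority operation on as many pairs as possible. Suppose that it fails on a pair $P$ that is not a semilattice pair. All binary polymorphisms are projections on $P$, so one of $m(x,y,y)$, $m(y,x,y)$, $m(y,y,x)$ equals $x$ throughout $P$. Call it $g(x,y)$; it equals $y$ on the pairs where $m$ is a majority operation. With $m_P$ from Lemma~\ref{lem:local}, the polymorphism $g(m_P,m)$ is a majority operation on all these pairs and on $P$, a contradiction.
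\end{proof}

\begin{remark}
In Bulatov's terminology, Lemma~\ref{lem:local} says that the atom structure has no affine edge. This is the statement from which~\cite[Section~4.4]{BK} derives Theorem~\ref{thm:main} by quoting the bounded width theory, so a reader who accepts that theory may stop here. The next two subsections do without it.
\end{remark}

\subsection{Breaking Cycles}\label{sec:cycles}

If $st=t$ for distinct atoms $s$ and $t$, we would like to discard $s$ in favour of $t$. The difficulty is that further multiplications may lead from $t$ back to $s$. We modify the product so that this cannot happen. To check that the result is a polymorphism, we use a converse of Lemma~\ref{lem:product}(4).

\begin{lemma}\label{lem:translations}
Let $*$ be a conservative binary operation on $A_0$ such that $(u*x,u*y,z)\in R$ and $(x*u,y*u,z)\in R$ for all $(x,y,z)\in R$ and $u\in A_0$. Then $*$ is a polymorphism.
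\end{lemma}

\begin{proof}
Let $r=(a,b,c)$ and $r'=(a',b',c')$ be in $R$, and suppose that $r*r'\notin\{r,r'\}$. The hypothesis applies to any two coordinates and is unchanged if we swap the arguments of $*$. So we may assume that $r*r'=(a,b,c')$. Multiplying two coordinates of $r$ by $c'$ on the right gives $(a*c',b,c')\in R$ and $(a,b*c',c')\in R$. We are done unless $a*c'=b*c'=c'$. In that case, multiply the first and third coordinates of $r'$ by $a$ on the left to get $(a,b',c')\in R$. Then multiply the second and third coordinates by $b$ on the left to get $(a,b,c')\in R$.
\end{proof}

\begin{lemma}\label{lem:break}
Let $s,t$ be distinct atoms with $st=t$. Then there are a binary polymorphism $*$ and a set $T\subseteq A_0\setminus\{s\}$ such that $s*t\in T$, and $x*y\in T$ for all $x\in T$ and $y\in A_0$.
\end{lemma}

\begin{proof}
Let $U:=\{x\in A_0\mid sx=x\}$, so that $s,t\in U$. We have $sx=s$ for $x\notin U$, and $xs=x$ for $x\in U$ by Lemma~\ref{lem:product}(1). Define
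\[
x*y:=\begin{cases}x&\text{if }x\in U\text{ and }y\notin U,\\ xy&\text{otherwise,}\end{cases}
\]
and $T:=U\setminus\{s\}$. Then $s*t=t\in T$. For $x\in T$ we have $x*y=x$ if $y\notin T$, and $x*y\in\{x,y\}\subseteq T$ otherwise.

It remains to check the hypothesis of Lemma~\ref{lem:translations}. Fix $z,u\in A_0$, and write $x\sim y$ for $(x,y,z)\in R$. The relation $\sim$ is symmetric. By Lemma~\ref{lem:product}(4) it is preserved by taking the product with a fixed atom on either side.

The map $x\mapsto u*x$ equals $x\mapsto ux$ if $u\notin U$, and $x\mapsto u(sx)$ if $u\in U$. So it preserves~$\sim$.

For the map $x\mapsto x*u$, let $x\sim y$; then also $xu\sim yu$. The tuple $(x*u,y*u)$ equals $(x,y)$ or $(xu,yu)$ unless, up to exchanging $x$ and $y$,
\[
x\in U,\qquad y,u\notin U,\qquad xu=yu=u.
\]
In this case the tuple is $(x,u)$. Multiply $x\sim y$ by $s$ on the left, then by $u$ on the right, and then by $x$ on the left. This yields in turn $x\sim s$, $u\sim s$, and $u\sim x$, as required.
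\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(V;f)$ be an accepted network. We call the two-element subsets of $V$ \emph{edges}, and write $p(i)$ for the atom that a local solution $p$ puts on the edge $i$. The \emph{list} of $i$ in a consistent family $H$ is $L_i:=\{p(i)\mid p\in H_i\}$; we identify it with $H_i$.

Choose a consistent family $H$ whose lists have the smallest possible total size. Closing every $H_W$ under all polymorphisms keeps the family consistent, because polymorphisms commute with restriction. It does not change the lists, by conservativity. So we may assume that every $H_W$ is closed under polymorphisms.

\claim{1} No list contains a semilattice pair.

Suppose that $s,t\in L_i$ are distinct and $st=t$, and take $*$ and $T$ from Lemma~\ref{lem:break}. Turn each $H_W$ into a digraph with the arcs $p\to p*q$ for $p,q\in H_W$. Call $p$ \emph{terminal} if every vertex reachable from $p$ has a path back to $p$. Every vertex reaches a terminal one, and everything reachable from a terminal vertex is terminal.

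Let $X\subseteq W$ with $|X|\leq4$ and $|W|\leq 6$. The restriction map $\rho\colon H_W\to H_X$ is onto and commutes with $*$. Hence it sends paths to paths, and every path starting at $\rho(p)$ lifts to a path starting at $p$. It follows that $\rho$ sends terminal vertices to terminal vertices. Conversely, let $r\in H_X$ be terminal. From a preimage of $r$, walk to a terminal vertex $p$. Then $\rho(p)$ is reachable from $r$, so it has a path back to $r$. Lifting this path from $p$ gives a terminal preimage of $r$.

Thus the terminal vertices form a consistent family contained in $H$. The vertex $s$ of $H_i$ is not terminal, because it has an arc into $T$ and no arc leaves $T$. This contradicts the choice of $H$ and proves the claim.

\medskip
By Claim~1, the polymorphism $m$ from Corollary~\ref{cor:majority} is a majority operation on every list. For distinct edges $i,j$, call values $a\in L_i$ and $b\in L_j$ \emph{compatible} if some $p\in H_{i\cup j}$ has $p(i)=a$ and $p(j)=b$. This relation between $L_i$ and $L_j$ is preserved by $m$, and every value in one of the two lists is compatible with some value in the other.

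\claim{2} Let $i_1,\dots,i_n,j$ be distinct edges, and let $a_1\in L_{i_1},\dots,a_n\in L_{i_n}$ be pairwise compatible. Then some $b\in L_j$ is compatible with all of $a_1,\dots,a_n$.

For $n\leq2$ this follows from the consistency of $H$, since two edges cover at most four nodes and three edges cover at most six. For $n\geq3$, induction gives $b_1,b_2,b_3\in L_j$ such that $b_l$ is compatible with every $a_k$ for $k\neq l$. Put $b:=m(b_1,b_2,b_3)$ and fix $k$. For $l=1,2,3$ choose $c_l\in L_{i_k}$ compatible with $b_l$, taking $c_l=a_k$ whenever $l\neq k$. Then $b$ is compatible with $m(c_1,c_2,c_3)=a_k$. This proves the claim.

\medskip
By Claim~2 we can give pairwise compatible values to all edges, one edge at a time. Let $a,b,c$ be the values on the edges of a three-element set $W\subseteq V$. Any two of these edges have union $W$. So $R$ contains triples $(a',b,c)$, $(a,b',c)$, and $(a,b,c')$, where $a',b',c'$ lie in the same lists as $a,b,c$, respectively. Applying $m$ gives $(a,b,c)\in R$.

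Finally, label each $(x,x)$ by $e$; we have $e\leq f(x,x)$ because $H_{\{x\}}\neq\emptyset$. The result is a local solution on $V$. As $\fB$ is fully universal, $(V;f)$ is satisfiable in $\fB$.
\end{proof}

\section{Conclusion and Open Questions}

We have derived the criterion of Bodirsky and Kn\"auer from Post's theorem by direct calculations with allowed triples. The Siggers behavior serves only to exclude pairs on which every polymorphism is a projection, and the $1$-cycles serve only to make the identity atom neutral.

The numbers $4$ and $6$ are needed only in Claim~2 of the final proof. If every pair is a semilattice pair, then Claim~1 already reduces all lists to singletons, and the argument works for path consistency. We ask whether there is an equally short proof that, under the hypotheses of Theorem~\ref{thm:main}, every pair is a semilattice pair. The corresponding problem for reflexive digraphs goes back to Feder, Hell, Huang, and Rafiey~\cite{FHHR} and is the subject of the recent preprint~\cite{Adjusted}.

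\end{document}
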